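\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\fm{{\mathfrak m}}
\def\Lm{{\Lambda}}
\def\wh{\widehat}
\def\ol{\overline}
\def\ot{\otimes}
\def\hot{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\title{Hilbert series of potential algebras and a noncommutative curve selection theorem}
\author{Claude}
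\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iyudu and Shkarin asked whether the Jacobi algebra of a homogeneous potential on a free algebra always has a rational Hilbert series. We show that the answer is negative over every field and in every degree at least three. In fact, for every quadratic algebra there is a cubic potential such that the reciprocals of the two Hilbert series differ by a polynomial. An explicit potential in 17 variables has a transcendental Hilbert series and a transcendental growth rate. We also show that this behaviour requires non-isolated critical points: the complete Jacobi algebra of an arbitrary formal potential is finite dimensional, or is $3$-Calabi-Yau, or has a non-nilpotent representation over $k[[t]]$. As an application, every finite jet of a complex potential extends to a potential whose Jacobi algebra is finite dimensional or $3$-Calabi-Yau.
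\end{abstract}

\section{Introduction}

Let $A=\bigoplus_{i\geq 0}A_i$ be a finitely generated graded algebra over a field $k$ with $A_0=k$. Its \emph{Hilbert series} is $H_A(t)=\sum_i(\dim A_i)t^i$. By the theorem of Hilbert and Serre, $H_A$ is a rational function when $A$ is commutative. In 1972 Govorov proved rationality for algebras with finitely many monomial relations, and conjectured it for all finitely presented graded algebras \cite{Gov}. Shearer disproved the conjecture \cite{Sh}, and Anick found counterexamples among the enveloping algebras which arise in topology \cite{An}. Since then, the problem has been to decide which additional structures force rationality.

This paper deals with algebras whose relations come from a single function. A \emph{potential} $\Phi$ in noncommuting variables $x_1,\ldots,x_n$ is a formal linear combination of words of length at least two, taken up to cyclic permutation. The quotient of $k\langle\langle x_1,\ldots,x_n\rangle\rangle$ by the closed ideal of cyclic derivatives of $\Phi$ is the \emph{complete Jacobi algebra} $\wh{\Lm}(\Phi)$. When $\Phi$ is homogeneous, the same relations define a graded quotient $\Lm(\Phi)$ of the free algebra, also known as a \emph{potential algebra}.

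Such presentations are very special. They have as many relations as generators, and they carry a self-dual complex of length three. If this complex is a resolution then the algebra is $3$-Calabi-Yau in the sense of Ginzburg \cite{Ginz}, and for $\Phi$ homogeneous of degree $d$ one gets
\begin{equation}\label{CY-series}
H_{\Lm(\Phi)}(t)=\frac{1}{1-nt+nt^{d-1}-t^d}.
\end{equation}
For $n\geq 2$, $d\geq3$ and $(n,d)\neq(2,3)$, this is the Hilbert series of a generic homogeneous potential \cite{Boc,ISm,IS22}. Iyudu and Shkarin classified the potential algebras with $(n,d)=(3,3)$ and $(2,4)$, including the degenerate ones. They observed that none of the known algebras with irrational Hilbert series comes from a potential, and asked in \cite[Section 8]{IS18}: \textbf{is the Hilbert series of every graded potential algebra rational?} Our first theorem answers this question.

\begin{maintheorem}[Theorem \ref{universal} and Corollary \ref{irrational}]\label{main-A}
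Let $k$ be any field and $N\geq2$. Let $B$ be a $k$-algebra given by $n$ generators of degree one and $m$ homogeneous relations of degree $N$. Then there is a homogeneous potential $\Phi_B$ of degree $N+1$ in $2n+m+4$ variables such that
\[
\frac{1}{H_{\Lm(\Phi_B)}(t)}=\frac{1}{H_B(t)}-(n+m+4)t+(2n+4)t^N-t^{N+1}.
\]
In every degree $d\geq3$ there is a homogeneous potential whose Jacobi algebra has a transcendental Hilbert series. There is a cubic potential $\Phi$ in $17$ variables with
\[
\frac{1}{H_{\Lm(\Phi)}(t)}=(1-t)^2\sum_{j\in\ZZ}(-1)^jt^{j^2}-13t+12t^2-t^3,
\]
and the exponential growth rate of $\Lm(\Phi)$ is a transcendental number.
\end{maintheorem}

So Hilbert series of cubic potentials are as complicated as those of arbitrary quadratic algebras. The potentials $\Phi_B$ are, however, far from having an isolated critical point: the function $\Tr\Phi_B$ on tuples of matrices has many critical points that are not nilpotent. Our second theorem shows that this cannot be avoided. It holds for all formal potentials, with no grading and no noetherian hypothesis.

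Recall that if the Milnor algebra of a commutative complex power series is infinite dimensional, then the critical locus contains a formal curve through the origin. Accordingly, let us define a \emph{curve} on $\wh{\Lm}(\Phi)$ to be a homomorphism $\wh{\Lm}(\Phi)\to M_s(k[[t]])$, for some $s\geq1$, under which the image of the maximal ideal is not nilpotent. The literal analogue of the commutative statement is false, as the Sklyanin algebras attached to points of infinite order show (see \cite{Wal}). We prove that all exceptions are Calabi-Yau.

\begin{maintheorem}[Theorem \ref{trichotomy} and Corollary \ref{graded}]\label{main-B}
Let $\Phi$ be a potential in finitely many variables over any field. If $\wh{\Lm}(\Phi)$ has no curve, then it is finite dimensional or $\Phi$ is Calabi-Yau. In particular, if $\Phi$ is homogeneous and every finite dimensional representation of $\Lm(\Phi)$ is nilpotent, then $H_{\Lm(\Phi)}$ is a polynomial or is given by \eqref{CY-series}.
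\end{maintheorem}

Theorem \ref{main-B} also bears on the problem of recognizing Calabi-Yau potentials, which was raised in \cite{Ginz} and \cite{BS}. Complete answers are known for homogeneous potentials of the smallest types \cite{MS,MU,IS18}. Theorem \ref{main-B} deals with all potentials without curves; it does not decide which of the remaining ones are Calabi-Yau. Since curves can be removed by a perturbation of arbitrarily high order, we obtain the following analogue of Tougeron's theorem that every jet of a commutative series extends to an isolated singularity \cite{Tou}.

\begin{maintheorem}[Theorem \ref{generic}]\label{main-C}
Every complex potential agrees, up to any prescribed order, with a potential which is Calabi-Yau or has a finite dimensional Jacobi algebra.
\end{maintheorem}

Let us outline the proofs. The usual way to impose relations $r_j(x)$ by a potential is to form $\sum_jz_jr_j(x)$ with new variables $z_j$, as in \cite{Kel}. The difficulty is that the derivatives in the old variables $x_i$ are further relations, whose interaction with the $r_j$ is not under control. We add terms that give these derivatives leading words in a separate alphabet. The new letters contribute relations in their turn, and the point is that the process can be closed up with a single overlap of leading words. This overlap is resolved by the identity $\sum_x[x,D_x\Phi]=0$, as in the Gr\"obner basis constructions of Calabi-Yau potentials in \cite{Boc,IS22}.

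For Theorem \ref{main-B}, we use the symmetry of the Hessian to turn an unexpected syzygy into a double derivation of the Jacobi algebra. This embeds the algebra, with finite codimension, into the radical of a module. The step is analogous to the passage from $\pi_2$ to ends of the fundamental group in $3$-manifold topology; see \cite{KZ,Wei} for pro-$p$ versions. The embedding yields deformations of a finite dimensional module, depending on matrix parameters of any size. The main difficulty is to show that one of them is not nilpotent, since the obvious bound on the nilpotency index grows with the size. We obtain a uniform bound by taking the parameters in Amitsur's division ring of generic matrices.

Section \ref{sec:pre} fixes notation and recalls the tools we need. Theorem \ref{main-A} is proved in Section \ref{sec:Hilbert}. Section \ref{sec:curve}, which can be read independently of Section \ref{sec:Hilbert}, contains the proofs of Theorems \ref{main-B} and \ref{main-C}.

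\section{Preliminaries}\label{sec:pre}

The material in this section is standard. We work over an arbitrary field $k$. Algebras and their homomorphisms are unital and $k$-linear, and $\ot$ means $\ot_k$.

\subsection{Potentials and Jacobi algebras}

Let $F=k\langle x_1,\ldots,x_n\rangle$ and $\wh F=k\langle\langle x_1,\ldots,x_n\rangle\rangle$. A \emph{necklace} is a word up to cyclic permutation. A \emph{potential} is a possibly infinite linear combination of necklaces of length $\geq2$, and its \emph{order} is the smallest length that occurs. For a letter $x$ and a word $w$, put
\[
D_x(w)=\sum_{w=w_1xw_2}w_2w_1,\qquad \frac{\partial w}{\partial x}=\sum_{w=w_1xw_2}w_1\ot w_2 .
\]
The \emph{cyclic derivative} $D_x(w)$ of \cite{RSS} depends only on the necklace of $w$, so $D_x\Phi\in\wh F$ is defined for every potential $\Phi$. The second formula extends to a continuous map $\wh F\to\wh F\hot\wh F$. It is a derivation for the bimodule structure $a(f\ot g)b=af\ot gb$. We refer to \cite[Section 2]{HZ} for this calculus on completed algebras. An element $\zeta$ of a completed tensor product will be written $\zeta'\ot\zeta''$, with a convergent summation understood.

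\begin{definition}
The \emph{complete Jacobi algebra} $\wh{\Lm}(\Phi)$ is the quotient of $\wh F$ by the closure of the ideal $(D_{x_1}\Phi,\ldots,D_{x_n}\Phi)$. If all necklaces of $\Phi$ have the same length $d$, we call $\Phi$ \emph{homogeneous of degree $d$} and put $\Lm(\Phi)=F/(D_{x_1}\Phi,\ldots,D_{x_n}\Phi)$.
\end{definition}

In the homogeneous case, $\wh{\Lm}(\Phi)$ is the product of the graded components of $\Lm(\Phi)$. In the terminology of \cite{IS18}, $\Lm(\Phi)$ is the potential algebra of the cyclically invariant polynomial $\sum_ix_iD_{x_i}\Phi$.

\begin{lemma}\label{identities}
Let $\Phi$ be a potential and $\phi_i=D_{x_i}\Phi$. Then
\begin{enumerate}
\item[$(1)$] $\sum_ix_i\phi_i=\sum_i\phi_ix_i$;
\item[$(2)$] $\dfrac{\partial\phi_j}{\partial x_i}=\Big(\dfrac{\partial\phi_i}{\partial x_j}\Big)''\ot\Big(\dfrac{\partial\phi_i}{\partial x_j}\Big)'$ for all $i,j$.
\end{enumerate}
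\end{lemma}

\begin{proof}
We may assume that $\Phi$ is a single word. Both sides of (1) are then the sum of its rotations. For (2), choose two distinct positions carrying the letters $x_i$ and $x_j$, so that the word reads $x_iw_1x_jw_2$ cyclically. This choice contributes $w_1\ot w_2$ to $\partial\phi_i/\partial x_j$ and $w_2\ot w_1$ to $\partial\phi_j/\partial x_i$, and all terms arise in this way.
\end{proof}

\subsection{Gr\"obner bases and normal words}

Fix a total order on a finite alphabet $\mathcal X$, and order words first by length and then lexicographically from the left. The largest word occurring in a nonzero polynomial is its \emph{leading word}. Let $G$ be a set of polynomials, scaled so that their leading coefficients are $1$. A word is \emph{normal} if it contains no leading word of an element of $G$. We call $G$ a \emph{Gr\"obner basis} if the normal words form a basis of $k\langle\mathcal X\rangle/(G)$. Every homogeneous ideal has a homogeneous Gr\"obner basis, possibly infinite.

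An \emph{ambiguity} is a word $w$ covered by two occurrences of leading words which share at least one letter. It determines two polynomials $w_1gw_2$ and $w_3hw_4$ with $g,h\in G$, both with leading word $w$. The ambiguity is \emph{resolvable} if their difference is a linear combination of polynomials $w_5fw_6$, with $f\in G$ and $w_5,w_6$ words, whose leading words are smaller than $w$. By the Diamond Lemma \cite[Theorem 1.2]{Berg}, $G$ is a Gr\"obner basis if and only if all ambiguities are resolvable.

To count normal words we use the cluster method of Goulden and Jackson \cite{GJ}. Let $S$ be a set of words of length $\geq2$. An \emph{$S$-cluster} is a word together with a nonempty set of marked occurrences of elements of $S$, such that any two adjacent letters lie in a common marked occurrence. Put
\[
C_S(t)=\sum_{S\text{-clusters}}(-1)^{\text{number of marked occurrences}}\;t^{\text{length}}.
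\]

\begin{lemma}\label{cluster}
The generating series, by length, of the words in $\mathcal X$ which contain no element of $S$ is $\big(1-|\mathcal X|t-C_S(t)\big)^{-1}$.
\end{lemma}

\begin{proof}
By inclusion and exclusion, this series is the sum over all words with an arbitrary set of marked occurrences, each counted with the sign above. Such a marked word is uniquely a concatenation of unmarked letters and clusters.
\end{proof}

\subsection{The bimodule complex of a potential}

By a \emph{complete local algebra} we mean a nonzero quotient $\Lm$ of some $\wh F$ by a closed ideal. We write $\fm$ for its maximal ideal and $\varepsilon:\Lm\to k$ for the augmentation. The ideal $\fm^r$ is generated, as a right ideal, by the words of length $r$. We use the following facts on pseudocompact spaces and modules \cite[Sections 1 and 2]{Bru}. Continuous linear maps have closed images. A point outside a closed subspace is separated from it by a continuous linear functional. The right modules $V\hot\Lm$ are projective. Finally, a right module $M$ with $M\hot_\Lm k=0$ is zero (Nakayama's lemma).

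Let $\Lm=\wh{\Lm}(\Phi)$ and $\phi_i=D_{x_i}\Phi$. Put $P_0=P_3=\Lm\hot\Lm$ and $P_1=P_2=(\Lm\hot\Lm)^n$, and consider the sequence of bimodules
\begin{equation}\label{complex}
0\to P_3\xrightarrow{d_3}P_2\xrightarrow{d_2}P_1\xrightarrow{d_1}P_0\to\Lm\to0,
\end{equation}
where $P_0\to\Lm$ is the multiplication and
\begin{align*}
d_1(\zeta_1,\ldots,\zeta_n)&=\sum_i\big(\zeta_i'x_i\ot\zeta_i''-\zeta_i'\ot x_i\zeta_i''\big),\\
d_2(\zeta_1,\ldots,\zeta_n)_j&=\sum_i\zeta_i'\Big(\frac{\partial\phi_i}{\partial x_j}\Big)'\ot\Big(\frac{\partial\phi_i}{\partial x_j}\Big)''\zeta_i'',\\
d_3(\zeta)_i&=\zeta'x_i\ot\zeta''-\zeta'\ot x_i\zeta''.
\end{align*}
Applying $\partial/\partial x_j$ to Lemma \ref{identities} (1) gives $d_2d_3=0$. The sequence is always exact at $\Lm$, $P_0$ and $P_1$, as it is for any presentation by generators and relations. Indeed, if $I$ is the kernel of $\wh F\to\Lm$, then the maps $\partial/\partial x_j$ identify $I/\ol{I^2}$ with $\ker d_1$, and the $\phi_i$ generate this bimodule topologically.

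\begin{definition}
The potential $\Phi$ is \emph{Calabi-Yau} if \eqref{complex} is exact.
\end{definition}

In that case \eqref{complex} is a self-dual free bimodule resolution, so $\Lm$ is a complete $3$-Calabi-Yau algebra; see \cite[Section 5.3]{Ginz} and \cite{VdB}.

We denote the functor $-\hot_\Lm k$ by a bar. Thus $\ol{P}_3=\Lm$ and $\ol P_2=\Lm^n$, the image of $\zeta\in\Lm\hot\Lm$ is $\ol\zeta=\zeta'\varepsilon(\zeta'')$, and
\[
\ol d_3(a)=(ax_1,\ldots,ax_n).
\]

\begin{lemma}\label{lifting}
\begin{enumerate}
\item[$(1)$] Every element of $\ker\ol d_2$ is the image of an element of $\ker d_2$.
\item[$(2)$] Suppose that $\im\ol d_3=\ker\ol d_2$ and that $\Phi$ is not Calabi-Yau. Then there is $\zeta\in\ker d_3$ with $\ol\zeta\neq0$.
\item[$(3)$] If $\Phi$ is Calabi-Yau and homogeneous of degree $d$, then \eqref{CY-series} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_2=\ker d_2$ and $Z_3=\ker d_3$. Since $\Lm$ and the $P_i$ are projective right modules, the exact sequence
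\[
0\to Z_2\to P_2\to P_1\to P_0\to\Lm\to0
\]
of right modules is split. So $Z_2$ is projective and $\ol Z_2=\ker\ol d_2$. This proves (1).

Under the hypothesis of (2), the map $P_3\to Z_2$ is surjective by Nakayama's lemma. Hence it splits, and $\ol Z_3\to\ol P_3$ is injective. As $\Phi$ is not Calabi-Yau, we have $Z_3\neq0$, and so $\ol Z_3\neq0$. This proves (2).

If $\Phi$ is Calabi-Yau, then \eqref{complex} splits as a sequence of right modules, and it stays exact under $-\hot_\Lm k$. For homogeneous $\Phi$ we get a graded free resolution of $k$ over $\Lm(\Phi)$, with $1,n,n,1$ generators in degrees $0,1,d-1,d$. This gives (3).
\end{proof}

\section{Hilbert series of potential algebras}\label{sec:Hilbert}

\subsection{Statement of the theorem}

Fix $N\geq2$ and a presentation
\[
B=k\langle x_1,\ldots,x_n\rangle/(r_1,\ldots,r_m),
\]
where every $r_j$ is homogeneous of degree $N$. We introduce new letters $u,v,p,q$, $y_1,\ldots,y_n$ and $z_1,\ldots,z_m$, and define
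\begin{equation}\label{PhiB}
\Phi_B=u\big(vp^{N-1}-p^{N-1}v+q^N\big)+\sum_{i=1}^n\big(y_i^2q^{N-1}+x_iy_ip^{N-1}\big)+\sum_{j=1}^mz_jr_j .
\end{equation}
This is a homogeneous potential of degree $N+1$ in $2n+m+4$ variables.

\begin{theorem}\label{universal}
For every $B$ as above,
\[
\frac{1}{H_{\Lm(\Phi_B)}(t)}=\frac{1}{H_B(t)}-(n+m+4)t+(2n+4)t^N-t^{N+1}.
\]
\end{theorem}

Put $\theta(t)=\sum_{j\in\ZZ}(-1)^jt^{j^2}$. The \emph{growth rate} of a graded algebra is the reciprocal of the radius of convergence of its Hilbert series.

\begin{corollary}\label{irrational}
Let $k$ be any field.
\begin{enumerate}
\item[$(1)$] The cubic potential in $17$ variables
\begin{align*}
\Phi={}&u(vp-pv+q^2)+(y_1^2+y_2^2+y_3^2+y_4^2)q+(ay_1+by_2+cy_3+ey_4)p\\
&+z_1(ae-bc)+z_2(be-ca)+z_3(ce-ec)+z_4a^2+z_5ba
\end{align*}
satisfies $H_{\Lm(\Phi)}(t)^{-1}=(1-t)^2\theta(t)-13t+12t^2-t^3$.
\item[$(2)$] The growth rate of this algebra $\Lm(\Phi)$ is a transcendental number.
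\item[$(3)$] For every $d\geq3$ there is a homogeneous potential $\Psi$ of degree $d$ such that $H_{\Lm(\Psi)}$ is transcendental over $\QQ(t)$. For $d=3$ one may take $\Psi=\Phi$.
\end{enumerate}
\end{corollary}

Both statements are proved in Section \ref{sec:proofA}, after two computations of Gr\"obner bases. Part (1) alone answers the question of Iyudu and Shkarin. Indeed, $\theta$ is not a polynomial and has arbitrarily long runs of zero coefficients, so it is not rational.

\begin{remark}
Loops are not essential. Take the quiver with vertex set $\ZZ/3$ and one arrow $i\to i+1$ for each vertex $i$ and each of the $17$ variables. Replace each word of $\Phi$ by the sum of its three lifts. The cyclic derivatives of the new potential are the lifts of those of $\Phi$. We get a Jacobi algebra with Hilbert series $3H_{\Lm(\Phi)}(t)$ on a quiver without loops or $2$-cycles.
\end{remark}

\subsection{A Gr\"obner basis for the Jacobi ideal}

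We order the letters by
\[
u>v>y_1>\cdots>y_n>p>q>x_1>\cdots>x_n>z_1>\cdots>z_m,
\]
and write $\phi_\ell=D_\ell\Phi_B$ for each letter $\ell$. Then $\phi_{z_j}=r_j$. The other derivatives and their leading words are listed below, with $\alpha,\beta$ running over non-negative integers.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l}
\text{derivative}&\text{leading word}\\ \hline
\phi_u=vp^{N-1}-p^{N-1}v+q^N& vp^{N-1}\\
\phi_v=p^{N-1}u-up^{N-1}& up^{N-1}\\
\phi_p=\sum_{\alpha+\beta=N-2}\,p^\alpha\big(uv-vu+\sum_ix_iy_i\big)p^\beta& uvp^{N-2}\\
\phi_q=\sum_{\alpha+\beta=N-1}q^\alpha uq^\beta+\sum_{\alpha+\beta=N-2}\,q^\alpha\big(\sum_iy_i^2\big)q^\beta& uq^{N-1}\\
\phi_{y_i}=y_iq^{N-1}+q^{N-1}y_i+p^{N-1}x_i& y_iq^{N-1}\\
\phi_{x_i}=y_ip^{N-1}+D_{x_i}\big(\sum_jz_jr_j\big)& y_ip^{N-1}
\end{array}
\end{equation}
All leading coefficients are $\pm1$. Let $S_0$ be the set of these $2n+4$ leading words.

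\begin{lemma}\label{overlap}
Two distinct occurrences of elements of $S_0$ in a word share a letter only if they are the prefix $uvp^{N-2}$ and the suffix $vp^{N-1}$ of a subword $uvp^{N-1}$. Consequently,
\[
C_{S_0}(t)=-(2n+4)t^N+t^{N+1}.
\]
\end{lemma}

\begin{proof}
The elements of $S_0$ are distinct and have the same length. So one of the two occurrences starts at a non-initial letter of the other. Every element of $S_0$ begins with $u$, $v$ or some $y_i$. The only non-initial appearance of such a letter in an element of $S_0$ is that of $v$ in $uvp^{N-2}$, and the only element beginning with $v$ is $vp^{N-1}$. This proves the first claim. The clusters are therefore the elements of $S_0$, each with one mark, and the word $uvp^{N-1}$ with two marks.
\end{proof}

Choose a homogeneous Gr\"obner basis $G_B$ of the ideal $(r_1,\ldots,r_m)$ of $k\langle x_1,\ldots,x_n\rangle$. Let $S_B$ be its set of leading words. They all have length $\geq N$.

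\begin{prop}\label{Groebner}
The polynomials in \eqref{table}, together with $G_B$, form a Gr\"obner basis of the defining ideal of $\Lm(\Phi_B)$.
\end{prop}

\begin{proof}
These polynomials generate the ideal, so we only have to resolve the ambiguities. The words of $S_B$ involve only the letters $x_i$, and the words of $S_0$ involve none of them. Hence no ambiguity mixes $S_0$ with $S_B$. Those within $S_B$ are resolvable by the choice of $G_B$.

By Lemma \ref{overlap}, the only other ambiguity is $w=uvp^{N-1}$, with difference $u\phi_u-\phi_pp$. Lemma \ref{identities} (1) gives
\[
u\phi_u-\phi_pp=\sum_{\ell\neq p}\phi_\ell\,\ell-\sum_{\ell\neq u}\ell\,\phi_\ell ,
\]
where $\ell$ runs over the letters. The terms $r_jz_j$ and $z_jr_j$ are linear combinations of multiples of elements of $G_B$ which have degree $N+1$ and do not involve $u$. Their leading words are smaller than $w$. Among the other terms on the right, only $\phi_vv$ and $\phi_qq$ have a leading word beginning with $u$. These leading words are $up^{N-1}v$ and $uq^N$, and both are smaller than $w$ because $p,q<v$. So $w$ is resolvable.
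\end{proof}

\subsection{A quadratic algebra counting overpartitions}

Any quadratic algebra with irrational Hilbert series can be fed into Theorem \ref{universal}. The following one has a closed formula valid over all fields. It is a variant of an algebra of intermediate growth due to Iyudu and Shkarin \cite{ISaut}, and it works by the same mechanism as Shearer's example \cite{Sh}. Let
\[
B_0=k\langle a,b,c,e\rangle/(ae-bc,\ be-ca,\ ce-ec,\ a^2,\ ba).
\]

\begin{prop}\label{overpartitions}
One has $H_{B_0}(t)^{-1}=(1-t)^2\theta(t)$.
\end{prop}

\begin{proof}
Order the letters by $a>b>c>e$. The three binomials have leading words $ae$, $be$ and $ce$. For $\ell\in\{a,b\}$ and $i\geq0$, put
\[
w_{\ell,2i}=\ell c^iac^i,\qquad w_{\ell,2i+1}=\ell c^ibc^{i+1}.
\]
The rules $ce\mapsto ec$, $ae\mapsto bc$ and $be\mapsto ca$ rewrite $w_{\ell,j}e$ into $w_{\ell,j+1}$ for every $j\geq0$. Since $w_{a,0}=a^2$ and $w_{b,0}=ba$, all the words $w_{\ell,j}$ vanish in $B_0$.

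We claim that these words and the three binomials form a Gr\"obner basis. Ambiguities between two monomials have difference zero. No leading word begins with $e$, and no $w_{\ell,j}$ contains $e$. So the remaining ambiguities are the words $w_{\ell,j}e$, and they are resolved by the rewriting just described.

The normal words are thus the words $e^ic^jw$ with $i,j\geq0$, where $w$ is empty or has the form
\[
w=\ell_0c^{\lambda_1-1}\,\ell_1c^{\lambda_2-1}\cdots\ell_{r-1}c^{\lambda_r-1},\qquad r\geq1,\quad \ell_h\in\{a,b\},\quad\lambda_h\geq1,
\]
subject to the following conditions for $1\leq h\leq r-1$: if $\ell_h=a$ then $\lambda_h>\lambda_{h+1}$, and if $\ell_h=b$ then $\lambda_h\geq\lambda_{h+1}$. So $\lambda$ is a partition of the length of $w$. For $1\leq h\leq r-1$ mark the part $\lambda_h$ if $\ell_h=a$, and mark $\lambda_r$ if $\ell_0=a$. This is a bijection from the words $w$ to the overpartitions, that is, to the partitions in which the last part of each size may be marked. Hence
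\[
H_{B_0}(t)=\frac1{(1-t)^2}\prod_{j\geq1}\frac{1+t^j}{1-t^j}.
\]
The result follows from Gauss's identity $\prod_{j\geq1}(1-t^j)/(1+t^j)=\theta(t)$.
\end{proof}

\subsection{Proofs of Theorem \ref{universal} and Corollary \ref{irrational}}\label{sec:proofA}

\begin{proof}[Proof of Theorem \ref{universal}]
By Proposition \ref{Groebner}, the words containing no element of $S_0\cup S_B$ form a basis of $\Lm(\Phi_B)$. The sets $S_0$ and $S_B$ use disjoint alphabets, so $C_{S_0\cup S_B}=C_{S_0}+C_{S_B}$. Lemma \ref{cluster} now gives
\begin{align*}
H_{\Lm(\Phi_B)}(t)^{-1}&=1-(2n+m+4)t-C_{S_0}(t)-C_{S_B}(t),\\
H_B(t)^{-1}&=1-nt-C_{S_B}(t).
\end{align*}
Subtract these equations and apply Lemma \ref{overlap}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{irrational}]
The potential in (1) is $\Phi_{B_0}$, with $N=2$, $n=4$ and $m=5$. So (1) follows from Theorem \ref{universal} and Proposition \ref{overpartitions}.

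For the other parts we use a consequence of Nesterenko's theorem, proved in \cite{Bert} and \cite{DNNS}: the number $\theta(t_0)$ is transcendental for every algebraic number $t_0$ with $0<|t_0|<1$. In particular, $\theta$ is transcendental over $\QQ(t)$.

Killing all letters except $z_1,\ldots,z_5$ maps $\Lm(\Phi)$ onto a free algebra of rank $5$. So the radius of convergence $t_0$ of $H_{\Lm(\Phi)}$ lies in $[1/17,1/5]$. The coefficients are non-negative, so $t_0$ is a singular point by Pringsheim's theorem. By (1), the reciprocal of $H_{\Lm(\Phi)}$ is holomorphic in the unit disc, and it must therefore vanish at $t_0$. Thus
\[
\theta(t_0)=\frac{13t_0-12t_0^2+t_0^3}{(1-t_0)^2},
\]
and $t_0$ cannot be algebraic. This proves (2).

For (3), let $N=d-1$. Let $V$ be the span of $a,b,c,e$, let $R\subseteq V^2$ be the span of the relations of $B_0$, and let $I$ be the ideal generated by $R$. The ideal generated by the subspace $RV^{N-2}$ of $V^N$ is $IV^{N-2}$. So the algebra $B$ with relations $RV^{N-2}$ has
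\[
H_B(t)=\sum_{0\leq i<N-2}(4t)^i+(4t)^{N-2}H_{B_0}(t).
\]
This series is transcendental over $\QQ(t)$, and by Theorem \ref{universal} so is $H_{\Lm(\Phi_B)}$.
\end{proof}

\section{A curve selection theorem for complete Jacobi algebras}\label{sec:curve}

We now turn to arbitrary formal potentials.

\begin{definition}
A \emph{curve} on a complete local algebra $\Lm$ is a homomorphism $\rho:\Lm\to M_s(k[[t]])$, with $s\geq1$, such that $\rho(\fm^r)\neq0$ for all $r$.
\end{definition}

Every homomorphism $\rho:\Lm\to M_s(k[[t]])$ is continuous. Indeed, its image modulo $t$ is a local subalgebra of $M_s(k)$, so $\rho(\fm^s)\subseteq tM_s(k[[t]])$. A curve on $\wh{\Lm}(\Phi)$ is thus a formal arc of critical points of $\Tr\Phi$ which starts at a nilpotent tuple of matrices and leaves the nilpotent locus.

\begin{theorem}[Curve selection]\label{trichotomy}
For every potential $\Phi$, at least one of the following holds:
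\begin{enumerate}
\item[$(1)$] $\wh{\Lm}(\Phi)$ is finite dimensional;
\item[$(2)$] $\Phi$ is Calabi-Yau;
\item[$(3)$] there is a curve on $\wh{\Lm}(\Phi)$.
\end{enumerate}
\end{theorem}

\begin{example}
The potential $x^3$ in one complex variable satisfies only (1). The potential $xyz-xzy$, whose Jacobi algebra is $k[[x,y,z]]$, satisfies (2) and (3). The potential of Corollary \ref{irrational} (1) satisfies only (3); a curve sends $z_1$ to $t$ and all other letters to $0$. Potentials satisfying only (2) are provided by Theorem \ref{generic} below.
\end{example}

The proof of Theorem \ref{trichotomy} is given in Section \ref{sec:proofB}. It rests on a construction of curves that makes no reference to potentials.

\subsection{Constructing curves}

We use Amitsur's theorem that the algebra generated over $k$ by finitely many generic $s\times s$ matrices embeds in a division ring (see \cite{Ami} and \cite[Section 3.2]{Row}). Here generic means that the entries are independent commuting indeterminates.

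\begin{lemma}[Uniform nilpotence]\label{uniform}
Let $\Lm$ be a complete local algebra without curves, and let $T=k\langle\langle\tau_1,\ldots,\tau_g\rangle\rangle$. Then every homomorphism $\gamma:\Lm\to M_d(T)$ vanishes on $\fm^d$.
\end{lemma}

\begin{proof}
Let $R$ be a commutative $k$-algebra and $Y=(Y_1,\ldots,Y_g)\in M_s(R)^g$. Substituting $\tau_j\mapsto tY_j$ turns $\gamma$ into a homomorphism
\[
\gamma_Y:\Lm\to M_d\big(M_s(R)[[t]]\big)=M_{ds}(R[[t]]).
\]
Suppose first that $R$ is a finite field extension of $k$. Then $M_{ds}(R[[t]])$ embeds in a matrix algebra over $k[[t]]$. Since $\Lm$ has no curves, $\gamma_Y(\fm)$ is nilpotent. It consists of $ds\times ds$ matrices over the field $R((t))$, so $\gamma_Y(\fm^{ds})=0$.

For fixed $a\in\Lm$, each coefficient of each entry of $\gamma_Y(a)$ is a polynomial over $k$ in the entries of $Y$. For $a\in\fm^{ds}$, these polynomials vanish at all points over the algebraic closure of $k$, so they are zero. Hence $\gamma_Y(\fm^{ds})=0$ also when $Y$ is a tuple of generic matrices.

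Take $Y$ generic, and let $\Delta$ be a division ring containing the algebra generated by $Y_1,\ldots,Y_g$. Then $\gamma_Y$ takes values in $M_d(L)$, where $L=\Delta((t))$ is again a division ring. Since $\gamma_Y(\fm)$ is nilpotent, the right $L$-subspaces $\gamma_Y(\fm^i)L^d$ of $L^d$ decrease strictly until they reach zero. Therefore $\gamma_Y(\fm^d)=0$.

This holds for every $s$. So for $a\in\fm^d$, each homogeneous component of each entry of $\gamma(a)$ is a polynomial in $\tau_1,\ldots,\tau_g$ that vanishes on matrices of all sizes. Such a polynomial is zero, as one sees from the regular representations of the algebras $T/(\tau_1,\ldots,\tau_g)^r$.
\end{proof}

\begin{prop}\label{selection}
Let $\Lm$ be a complete local algebra. Suppose that there is an exact sequence of left $\Lm$-modules
\[
0\to\Lm\to E\to X\to0
\]
such that $X$ is finite dimensional and $\Lm\subseteq\fm E$. Then there is a curve on $\Lm$.
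\end{prop}

\begin{proof}
We have $X\neq0$, because $\Lm\neq\fm$. Choose a basis $\xi_1,\ldots,\xi_d$ of $X$ and a linear section $\sigma:X\to E$. Define linear maps
\begin{align*}
\mu&:\Lm\ot X\to X,& \mu(a\ot\xi)&=a\xi,\\
\delta&:\Lm\ot X\to\Lm,& \delta(a\ot\xi)&=a\sigma(\xi)-\sigma(a\xi).
\end{align*}
From the definitions, $\delta(1\ot\xi)=0$ and
\begin{equation}\label{cocycle}
\delta(by)=b\,\delta(y)+\delta\big(b\ot\mu(y)\big),\qquad b\in\Lm,\quad y\in\Lm\ot X.
\end{equation}
Since $1\in\fm E=\fm\sigma(X)+\fm$, we can write $1=\sum_ja_j\sigma(\xi_j)+a_0$ with $a_0,\ldots,a_d\in\fm$. The element $\kappa=\sum_ja_j\ot\xi_j$ then satisfies
\begin{equation}\label{kappa}
\kappa\in\fm\ot X,\qquad\mu(\kappa)=0,\qquad\delta(\kappa)=1-a_0\in\Lm^\times.
\end{equation}

We first deform $X$ over $T=k\langle\langle\tau_1,\ldots,\tau_d\rangle\rangle$. Define linear operators $f_1,\ldots,f_d$ on $\Lm\ot X$ by $f_j(y)=\delta(y)\ot\xi_j$. For a word $w=\tau_{j_1}\cdots\tau_{j_r}$, put $f_w=f_{j_1}\circ\cdots\circ f_{j_r}$, and define $\gamma_w:\Lm\to\End_k(X)$ by
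\[
\gamma_w(a)(\xi)=\mu f_w(a\ot\xi).
\]
We claim that for all $b\in\Lm$ and $y\in\Lm\ot X$,
\begin{equation}\label{product}
\mu f_w(by)=\sum_{w=w_1w_2}\gamma_{w_1}(b)\big(\mu f_{w_2}(y)\big).
\end{equation}
For the empty word this says $\mu(by)=b\mu(y)$. Assume it for $w$. By \eqref{cocycle}, we have $f_j(by)=bf_j(y)+f_j(b\ot\mu(y))$, and so
\begin{align*}
\mu f_{w\tau_j}(by)&=\mu f_w\big(bf_j(y)\big)+\gamma_{w\tau_j}(b)\big(\mu(y)\big)\\
&=\sum_{w=w_1w_2}\gamma_{w_1}(b)\big(\mu f_{w_2\tau_j}(y)\big)+\gamma_{w\tau_j}(b)\big(\mu(y)\big).
\end{align*}
This is \eqref{product} for $w\tau_j$. Taking $y=a\ot\xi$, we get $\gamma_w(ba)=\sum_{w=w_1w_2}\gamma_{w_1}(b)\gamma_{w_2}(a)$. Also $\gamma_w(1)=0$ for nonempty $w$. Hence
\[
\gamma:\Lm\to\End_k(X)\ot T=M_d(T),\qquad\gamma(a)=\sum_w\gamma_w(a)\,w,
\]
is a homomorphism of algebras. Its kernel $J$ is a proper two-sided ideal.

Next we show that $\delta(J\ot X)\subseteq J$. Let $y\in J\ot X$. By the definition of $J$, we have $\mu f_w(y)=0$ for all words $w$. Hence
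\[
\gamma_w(\delta(y))(\xi_j)=\mu f_w\big(\delta(y)\ot\xi_j\big)=\mu f_{w\tau_j}(y)=0
\]
for all $w$ and $j$, which means that $\delta(y)\in J$.

Now let $b\in\Lm$ satisfy $b\fm\subseteq J$. Then $b\kappa\in J\ot X$. By \eqref{cocycle} and \eqref{kappa}, we get $b(1-a_0)=\delta(b\kappa)\in J$, and so $b\in J$. Therefore $\fm^{r+1}\subseteq J$ implies $\fm^r\subseteq J$, for every $r\geq0$. Since $J\neq\Lm$, no power of $\fm$ lies in $J$. In particular $\gamma(\fm^d)\neq0$, and by Lemma \ref{uniform} there is a curve on $\Lm$.
\end{proof}

\subsection{Proof of the curve selection theorem}\label{sec:proofB}

\begin{proof}[Proof of Theorem \ref{trichotomy}]
Let $\Lm=\wh{\Lm}(\Phi)$ and $\phi_i=D_{x_i}\Phi$, and assume that $\Phi$ is not Calabi-Yau. There are two cases.

\medskip
\noindent\emph{Case 1: $\im\ol d_3=\ker\ol d_2$.} We show that $\Lm$ is finite dimensional. By Lemma \ref{lifting} (2), there is $\zeta\in\Lm\hot\Lm$ with $\ol\zeta\neq0$ and $\zeta'x_i\ot\zeta''=\zeta'\ot x_i\zeta''$ for all $i$. Right multiplication on the first factor commutes with left multiplication on the second. So induction on the length gives
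\[
\zeta'w\ot\zeta''=\zeta'\ot w\zeta''\quad\text{for every word } w.
\]
Choose an integer $r$ and a linear functional $\psi$ on $\Lm$ with $\psi(\fm^r)=0$ and $\psi(\ol\zeta)=1$. The element $g=\psi(\zeta')\zeta''$ has $\varepsilon(g)=\psi(\ol\zeta)=1$, so it is a unit. For every word $w$ of length $r$ we have $wg=\psi(\zeta'w)\zeta''=0$. Hence $\fm^r=0$.

\medskip
\noindent\emph{Case 2: $\im\ol d_3\neq\ker\ol d_2$.} We show that there is a curve. By Lemma \ref{lifting} (1), there is $(\zeta_1,\ldots,\zeta_n)\in\ker d_2$ such that $(\ol\zeta_1,\ldots,\ol\zeta_n)\notin\im\ol d_3$. Let $\Theta:\wh F\to\Lm\hot\Lm$ be the continuous derivation with
\[
\Theta(x_i)=\zeta_i''\ot\zeta_i'.
\]
By Lemma \ref{identities} (2),
\[
\Theta(\phi_j)=\sum_i\Big(\frac{\partial\phi_j}{\partial x_i}\Big)'\zeta_i''\ot\zeta_i'\Big(\frac{\partial\phi_j}{\partial x_i}\Big)''
=\sum_i\Big(\frac{\partial\phi_i}{\partial x_j}\Big)''\zeta_i''\ot\zeta_i'\Big(\frac{\partial\phi_i}{\partial x_j}\Big)'.
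\]
This is $d_2(\zeta_1,\ldots,\zeta_n)_j$ with the two factors exchanged, so it is zero. Thus $\Theta$ descends to a derivation $\Lm\to\Lm\hot\Lm$.

The subspace $\im\ol d_3$ of $\Lm^n$ is closed. So there are an integer $r$ and linear functionals $\eta_1,\ldots,\eta_n$ on $\Lm$, all vanishing on $\fm^r$, such that
\begin{equation}\label{separate}
\sum_i\eta_i(ax_i)=0\quad\text{for all }a\in\Lm,\qquad\text{and}\qquad\sum_i\eta_i(\ol\zeta_i)=1.
\end{equation}
Let $X$ be the dual space of $\Lm/\fm^r$, with the left action $(a\eta)(b)=\eta(ba)$. On $E=\Lm\oplus X$, define
\[
a\cdot(b,\eta)=\Big(ab+\Theta(a)'\,\eta\big(\Theta(a)''\big),\ a\eta\Big).
\]
The Leibniz rule $\Theta(a_1a_2)=a_1\Theta(a_2)+\Theta(a_1)a_2$ gives
\[
\Theta(a_1a_2)'\,\eta\big(\Theta(a_1a_2)''\big)=a_1\Theta(a_2)'\,\eta\big(\Theta(a_2)''\big)+\Theta(a_1)'\,(a_2\eta)\big(\Theta(a_1)''\big).
\]
So $E$ is a left $\Lm$-module, with submodule $\Lm$ and quotient $X$.

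The first condition in \eqref{separate} says that $\sum_ix_i\eta_i=0$ in $X$. Hence
\[
\sum_ix_i\cdot(0,\eta_i)=(g,0),\qquad\text{where } g=\sum_i\zeta_i''\,\eta_i(\zeta_i').
\]
The second condition says that $\varepsilon(g)=1$. So the submodule $\fm E$ contains a unit of $\Lm$, and therefore contains $\Lm$. By Proposition \ref{selection}, there is a curve on $\Lm$.
\end{proof}

\subsection{Isolated critical points and generic potentials}

A representation of $\Lm(\Phi)$ is called \emph{nilpotent} if all sufficiently long words act as zero. For a representation of dimension $s$ over a field, this holds if and only if all words of length $s$ act as zero.

\begin{corollary}\label{graded}
Let $\Phi$ be a homogeneous potential of degree $d$ in $n$ variables. Suppose that every finite dimensional representation of $\Lm(\Phi)$ over $k$ is nilpotent. Then either $\Lm(\Phi)$ is finite dimensional, or $\Phi$ is Calabi-Yau and \eqref{CY-series} holds. In both cases $H_{\Lm(\Phi)}$ is rational.
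\end{corollary}

\begin{proof}
By Theorem \ref{trichotomy} and Lemma \ref{lifting} (3), it is enough to exclude curves. A curve gives $s\times s$ matrices over $k((t))$ which satisfy the polynomial equations $D_{x_i}\Phi=0$, and on which some word of length $s$ does not vanish. By the Nullstellensatz, matrices with the same properties exist over a finite extension of $k$. Restricting scalars, we obtain a finite dimensional representation over $k$ which is not nilpotent.
\end{proof}

For the last assertion of the next theorem we use a result of Iyudu and Shkarin \cite{IS22}. It says that a complex potential in $n$ variables has an infinite dimensional complete Jacobi algebra if $n\geq3$ and its order is $\geq3$, or if $n=2$ and its order is $\geq4$.

\begin{theorem}\label{generic}
Let $r\geq1$, and let $\Phi=\sum_w\lambda_ww$ be a potential over $\CC$ in $n$ variables, where $w$ runs over the necklaces. Suppose that the coefficients $\lambda_w$ with $|w|>r$ are algebraically independent over the field $k_0=\QQ(\lambda_w:|w|\leq r)$. Then there is no curve on $\wh{\Lm}(\Phi)$. Hence $\wh{\Lm}(\Phi)$ is finite dimensional or $\Phi$ is Calabi-Yau. If $n\geq3$ and $\Phi$ has order $\geq3$, or if $n=2$ and $\Phi$ has order $\geq4$, then $\Phi$ is Calabi-Yau.
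\end{theorem}

The field $k_0$ is countable, so the hypothesis can be met for any prescribed terms of length $\leq r$. This gives Theorem \ref{main-C}.

\begin{proof}
Let $\rho:\wh{\Lm}(\Phi)\to M_s(\CC[[t]])$ be a homomorphism, and put $Y_i=\rho(x_i)$. A word of length $\geq sj$ in the $Y_i$ is divisible by $t^j$. So
\[
f=\sum_w\lambda_w\Tr w(Y)
\]
is a well defined element of $\CC[[t]]$. Let $\partial$ be a $t$-adically continuous derivation of the ring $\CC[[t]]$, not necessarily $\CC$-linear. Since $\rho(D_{x_i}\Phi)=0$ for all $i$, we have
\begin{equation}\label{Sard}
\partial f=\sum_w\partial(\lambda_w)\Tr w(Y)+\sum_i\Tr\big(\partial(Y_i)\,\rho(D_{x_i}\Phi)\big)=\sum_w\partial(\lambda_w)\Tr w(Y).
\end{equation}
Taking $\partial=d/dt$ shows that $f$ is constant. The matrices $w(Y)$ are nilpotent modulo $t$, so $f=0$.

Fix a necklace $w_0$ of length $>r$. By algebraic independence, there is a derivation of $\CC$ over $k_0$ which sends $\lambda_{w_0}$ to $1$ and every other $\lambda_w$ to $0$. Let it act on $\CC[[t]]$ through the coefficients. Then \eqref{Sard} gives $\Tr w_0(Y)=0$.

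Let $\mathcal N$ be the $\CC((t))$-span of the words of length $>r$ in the $Y_i$. It is closed under multiplication and consists of matrices of trace zero. So all its elements are nilpotent, and $\mathcal N$, being finite dimensional, is a nilpotent algebra. Thus all sufficiently long words in the $Y_i$ vanish, and $\rho$ is not a curve. The remaining assertions follow from Theorem \ref{trichotomy} and the result of \cite{IS22} quoted above.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ami} S. A. Amitsur, \emph{The $T$-ideals of the free ring}, J. London Math. Soc. 30 (1955): 470--475.
\bibitem{An} D. J. Anick, \emph{A counterexample to a conjecture of Serre}, Ann. of Math. 115 (1982): 1--33.
\bibitem{BS} R. Berger, A. Solotar, \emph{A criterion for homogeneous potentials to be 3-Calabi-Yau}, arXiv:1203.3029 (2012).
\bibitem{Berg} G. M. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. 29 (1978): 178--218.
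\bibitem{Bert} D. Bertrand, \emph{Theta functions and transcendence}, Ramanujan J. 1 (1997): 339--350.
\bibitem{Boc} R. Bocklandt, \emph{Graded Calabi Yau algebras of dimension 3}, J. Pure Appl. Algebra 212 (2008): 14--32.
\bibitem{Bru} A. Brumer, \emph{Pseudocompact algebras, profinite groups and class formations}, J. Algebra 4 (1966): 442--470.
\bibitem{DNNS} D. Duverney, Ke. Nishioka, Ku. Nishioka, I. Shiokawa, \emph{Transcendence of Jacobi's theta series}, Proc. Japan Acad. Ser. A 72 (1996): 202--203.
\bibitem{Ginz} V. Ginzburg, \emph{Calabi-Yau algebras}, arXiv:math/0612139 (2006).
\bibitem{GJ} I. P. Goulden, D. M. Jackson, \emph{An inversion theorem for cluster decompositions of sequences with distinguished subsequences}, J. London Math. Soc. (2) 20 (1979): 567--576.
\bibitem{Gov} V. E. Govorov, \emph{Graded algebras}, Mat. Zametki 12 (1972): 197--204.
\bibitem{HZ} Z. Hua, G.-S. Zhou, \emph{Noncommutative Mather-Yau theorem and its applications to Calabi-Yau algebras}, arXiv:1803.06128 (2018).
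\bibitem{IS18} N. Iyudu, S. Shkarin, \emph{Potential algebras with few generators}, arXiv:1806.06829 (2018).
\bibitem{ISaut} N. Iyudu, S. Shkarin, \emph{Quadratic automaton algebras and intermediate growth}, J. Comb. Algebra 2 (2018): 147--167.
\bibitem{IS22} N. Iyudu, S. Shkarin, \emph{Golod-Shafarevich-Vinberg type theorems and finiteness conditions for potential algebras}, arXiv:2201.04479 (2022).
\bibitem{ISm} N. Iyudu, A. Smoktunowicz, \emph{Golod-Shafarevich type theorems and potential algebras}, arXiv:1711.07854 (2017).
\bibitem{Kel} B. Keller, \emph{Deformed Calabi-Yau completions}, J. Reine Angew. Math. 654 (2011): 125--180.
\bibitem{KZ} D. H. Kochloukova, P. A. Zalesskii, \emph{Profinite and pro-$p$ completions of Poincar\'e duality groups of dimension 3}, Trans. Amer. Math. Soc. 360 (2008): 1927--1949.
\bibitem{MS} I. Mori, S. P. Smith, \emph{The classification of 3-Calabi-Yau algebras with 3 generators and 3 quadratic relations}, Math. Z. 287 (2017): 215--241.
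\bibitem{MU} I. Mori, K. Ueyama, \emph{The classification of 3-dimensional noetherian cubic Calabi-Yau algebras}, arXiv:1606.00183 (2016).
\bibitem{RSS} G.-C. Rota, B. Sagan, P. R. Stein, \emph{A cyclic derivative in noncommutative algebra}, J. Algebra 64 (1980): 54--75.
\bibitem{Row} L. H. Rowen, \emph{Polynomial identities in ring theory}, Academic Press (1980).
\bibitem{Sh} J. B. Shearer, \emph{A graded algebra with a non-rational Hilbert series}, J. Algebra 62 (1980): 228--231.
\bibitem{Tou} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer (1972).
\bibitem{VdB} M. Van den Bergh, \emph{Calabi-Yau algebras and superpotentials}, Selecta Math. 21 (2015): 555--603.
\bibitem{Wal} C. Walton, \emph{Representation theory of three-dimensional Sklyanin algebras}, Nuclear Phys. B 860 (2012): 167--185.
\bibitem{Wei} Th. Weigel, \emph{On profinite groups with finite abelianizations}, Selecta Math. 13 (2007): 175--181.
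\end{thebibliography}

\end{document}
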